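\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\epf}{\hfill{Q.E.D.}\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lb}{\underline{L}}
\newcommand{\tb}{\underline{\theta}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Horizon area and positive mass]{Maximal horizon area and positive mass for spacetimes with a positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the de Sitter spacetime maximizes the area of an observer's event horizon. The spacetime is globally hyperbolic and satisfies the dominant energy condition with $\Lambda>0$. The cosmological horizon is assumed to be smooth at late times, with complete generators which have the same past as the observer and with a uniformly convergent metric. Then its area is at most $12\pi/\Lambda$. If this area exceeds $4\pi/\Lambda$, the bound remains true after the areas of all black holes are added, provided their generators are complete. No symmetry, smallness, slicing condition or conformal infinity is required. It follows that the mass is nonnegative whenever the spacetime approaches Kerr-de Sitter along the horizon.
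\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For isolated systems with zero cosmological constant, the positivity of mass was established by Schoen and Yau \cite{SY1} and by Witten \cite{W}. It has close analogues for $\Lambda<0$ \cite{Wa, CH}. The case $\Lambda>0$, which observations favour, is much less understood. Abbott and Deser \cite{AD} introduced a conserved energy which is positive for small fluctuations inside the cosmological horizon, and Kastor and Traschen \cite{KT} studied the charge of a conformal Killing field. Luo, Xie and Zhang \cite{LXZ} proved positive mass theorems for initial data asymptotic to the flat or hyperbolic slices of the de Sitter spacetime, under an upper bound on the mean curvature. Without this restriction on the slicing, their energy is negative on some slices of de Sitter itself \cite{LZ}. Quasi-local and Riemannian notions of mass were developed recently in \cite{ALP, ABM}.

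A question which involves no slicing is whether the region seen by one observer has nonnegative mass. In the Schwarzschild-de Sitter spacetime, the mass is determined by the area $A_C$ of the cosmological horizon,
\[
m=\sqrt{\frac{A_C}{16\pi}}\Big(1-\frac{\Lambda A_C}{12\pi}\Big).
\]
Positivity of mass thus becomes the inequality $A_C\leq 12\pi/\Lambda$. This is also the classical form of the principle that empty de Sitter space has maximal entropy \cite{GH, Bo, CLPW}. The inequality does not follow from the constraint equations. After rescaling, the metrics of Brendle, Marques and Neves \cite{BMN} give time-symmetric data on a ball which satisfy the dominant energy condition and whose boundary is round, totally geodesic and of area greater than $12\pi/\Lambda$. (Sufficiently small spherical caps, in contrast, are rigid \cite{ZZ}.) A proof has to use the fact that the surface lies on an event horizon.

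Boucher, Gibbons and Horowitz \cite{BGH} proved the inequality for static vacuum solutions with connected horizon. Arguments on time-symmetric and maximal slices appear in \cite{BGH, SNKM}, and marginal surfaces which are assumed to have index one are treated in \cite{Pi}. For dynamical spacetimes, the usual thermodynamic argument lets everything fall through the horizon and applies the area theorem. It presupposes that the final state is empty de Sitter space. The closest earlier result is that of Maeda, Koike, Narita and Ishibashi \cite{MKNI}. For a single black hole of final area $A_B$ they obtained $A_B+A_C+\sqrt{A_BA_C}\leq 12\pi/\Lambda$ under several hypotheses. These include the existence of conformal infinity and of apparent horizons approaching both event horizons. They also include the existence of foliations with monotone Hawking energy on the outgoing null hypersurfaces running from one horizon to the other, which requires these hypersurfaces to be free of caustics.

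In this paper we prove the area bound assuming nothing about the interior except global hyperbolicity and the energy condition. The asymptotic condition concerns only the cosmological horizon (Definition \ref{def-end}). At late times it is smooth, its generators are complete and have the same past as the observer, and its metric converges in $C^0$. The limit metric is arbitrary. We show in Theorem \ref{main} that
\[
A_C\leq\frac{12\pi}{\Lambda}.
\]
Suppose in addition that $A_C>4\pi/\Lambda$ and that all generators of the event horizon are complete. Then the final area $A_B$ of the rest of the event horizon satisfies
\[
A_B+A_C\leq\frac{12\pi}{\Lambda},\qquad A_B\leq A_C .
\]
There may be any number of black holes, and they need not be smooth or settle down. If the total area reaches $12\pi/\Lambda$ at a finite time, the event horizon is eventually a single round non-expanding sphere. We do not obtain the cross term in the conditional inequality of \cite{MKNI}.

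The proof rests on a doubling inequality: the whole event horizon has at most twice the area of any unstable domain in the cosmological horizon. Over such a domain we construct surfaces in the horizon which reach arbitrarily far into the future and whose two null expansions are nonnegative. Their pasts exhaust the region seen by the observer, and each past is bounded by two null sheets whose areas we control. It remains to find unstable domains of area close to $6\pi/\Lambda$, and geodesic balls provide them.

Several ingredients come from earlier work. Null focusing was used to prove positivity of mass by Penrose, Sorkin and Woolgar \cite{PSW}. Event horizons are compared with the pasts of closed marginal surfaces in \cite{MKNI}. Our existence argument follows the principle that the only obstruction is a stable marginal surface \cite{SY2, AM, Ei}; marginal surfaces in a null hypersurface were constructed by a flow in \cite{RS}. We use the symmetrization of the stability operator due to Galloway and Schoen \cite{GS}, and radial test functions as in \cite{Po, CM, BC}.

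As a consequence we obtain a positive mass theorem with no condition on the mean curvature or on the size of the system (Theorem \ref{pmt}). If a globally hyperbolic spacetime approaches Kerr-de Sitter near the cosmological horizon, then $m\geq 0$. This mass is measured at the future infinity of the observer, so it differs from the energies of \cite{LXZ}. The result bears on the conjecture of Balasubramanian, de Boer and Minic \cite{BBM}, also discussed in \cite{LXZ}, that a mass exceeding that of de Sitter forces a singularity. In their sign convention such a mass corresponds to $m<0$. Our theorem proves one precise form of the conjecture: if $m<0$ at the observer's future infinity, then the spacetime is not globally hyperbolic.

Section 2 illustrates the argument in the de Sitter spacetime. Section 3 contains the definitions. In Section 4 we construct surfaces with nonnegative null expansions over unstable domains, and in Section 5 we find unstable domains of the right area. Section 6 proves the area bound, and Section 7 the positive mass theorem.

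\section{de Sitter spacetime}

Write $\Lambda=3/\lambda^2$ with $\lambda>0$. The de Sitter spacetime is the hyperboloid
\[
-(X^0)^2+(X^1)^2+(X^2)^2+(X^3)^2+(X^4)^2=\lambda^2
\]
in $\R^{1,4}$. The observer at the origin of the planar coordinates of \cite{LXZ} has past $P=\{X^0+X^4<0\}$. The event horizon $\partial P$ is parametrized by
\[
X=(v,\lambda x,-v),\qquad v\in\R,\quad x\in S^2 .
\]
Here $v$ is an affine parameter, and every cross-section has area $12\pi/\Lambda$.

For $0<\alpha<\pi$, the set $P_\alpha=\{X^0+X^4\cos\alpha-X^3\sin\alpha<0\}$ is the past of another observer. The two horizons meet in the surface
\[
v=\lambda\cot\frac{\alpha}{2}\;x^3,
\]
and both null expansions of this surface vanish. Its part in $\{v>0\}$ is a cap of area $6\pi/\Lambda$ over the hemisphere $\{x^3>0\}$. The past of the cap meets the slice $\{X^0=0\}$ in the lune $P\cap P_\alpha\cap\{X^0=0\}$. The two faces of the lune are reached from the cap along its two null normals, so each has the area of the cap. As $\alpha\to0$, the height of the cap tends to infinity and the lune fills $P\cap\{X^0=0\}$. Thus the area of the horizon is recovered as twice the area of the cap.

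In a general spacetime we have no second observer at our disposal. We shall construct the caps from the geometry of the horizon alone.

\section{Event horizons and their areas}

Throughout the paper $(N,\tilde g)$ is a smooth, connected, globally hyperbolic spacetime of dimension four. We also write $\langle\cdot,\cdot\rangle$ for $\tilde g$. Its Einstein tensor $G$ satisfies
\[
G+\Lambda\tilde g=T,\qquad \Lambda>0 .
\]
We assume the dominant energy condition: $T(X,Y)\geq0$ for all future causal vectors $X$, $Y$. If $L$, $\Lb$ are future null vectors with $\langle L,\Lb\rangle=-1$, it gives
\begin{equation}\label{dec}
\operatorname{Ric}(L,L)\geq0,\qquad G(L,\Lb)\geq\Lambda .
\end{equation}
Cauchy surfaces are smooth and spacelike. We denote by $t:N\to\R$ a smooth function with past timelike gradient whose level sets $M_t$, $t\in\R$, are Cauchy surfaces. Any given Cauchy surface is the level $M_0$ of such a function \cite{BS}. For causality theory we refer to \cite{HE, O}.

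An observer is a future inextendible causal curve $\gamma$. Its past is $P=I^-(\gamma)$ and its event horizon is $\E=\partial P$. This is a closed achronal Lipschitz hypersurface, and each of its points is the initial point of a future inextendible null geodesic in $\E$, called a generator. The set $\E$ comprises the cosmological horizon and the horizons of all black holes seen by $\gamma$. We call $\E$ \emph{complete} if all generators are future complete. For a Cauchy surface $M$ we put
\[
A(M)=\Area(\E\cap M),
\]
where $\Area$ is the two-dimensional Hausdorff measure.

\begin{defn}\label{def-end}
A regular end of $\E$ is the image $H\subset\E$ of a smooth embedding $\Phi:\Sigma\times[0,\infty)\to N$, where $\Sigma$ is a closed connected orientable surface, such that
\begin{itemize}
\item[(i)] each $\gamma_x=\Phi(x,\cdot)$ is a future directed null geodesic with affine parameter $v$;
\item[(ii)] $I^-(\gamma_x)=P$ for each $x\in\Sigma$;
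\item[(iii)] as $v\to\infty$, the metrics $\sigma_v$ induced on $\Sigma\times\{v\}$ converge uniformly to a continuous Riemannian metric $\sigma_\infty$ on $\Sigma$.
\end{itemize}
\end{defn}

We identify $H$ with $\Sigma\times[0,\infty)$. Since $H$ is achronal, it is a null hypersurface with normal $L=\partial_v$, and the $\sigma_v$ are Riemannian. Its null second fundamental form and expansion are $\chi=\frac12\partial_v\sigma_v$ and $\theta=\operatorname{tr}\chi$.

\begin{rmk}
Condition (ii) says that the generators end at the same ideal point as the observer. It is automatic if no other observer has a past strictly contained in $P$, that is, if the future causal boundary is spacelike at this point. Condition (iii) holds, for example, if $\int_0^\infty\max_\Sigma|\chi|\,dv<\infty$. It involves no derivatives of $\sigma_v$ and no quantities transverse to $H$. We verify (i)--(iii) for asymptotically Kerr-de Sitter spacetimes in Section 7.
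\end{rmk}

The Raychaudhuri equation reads
\begin{equation}\label{ray}
\partial_v\theta=-|\chi|^2-\operatorname{Ric}(L,L)\leq-\tfrac12\theta^2 .
\end{equation}
As $\theta$ is finite for all $v\geq 0$, we have $\theta\geq0$. Hence the area form of $\sigma_v$ increases to that of $\sigma_\infty$. We write $|\Omega|$ for the $\sigma_\infty$-area of a set $\Omega\subset\Sigma$.

A \emph{cut} over an open set $\Omega\subset\Sigma$ is the graph $S_w=\{v=w(x)\}$ of a smooth positive function on $\Omega$. Since $L$ is normal to $H$, the metric induced on $S_w$ is $\sigma_w(x)=\sigma_{w(x)}(x)$. It contains no derivatives of $w$. Therefore
\begin{equation}\label{cutarea}
\Area(S_w)\leq|\Omega|,
\end{equation}
and $\sigma_w$ is uniformly close to $\sigma_\infty$ whenever $\inf w$ is large.

The generators are inextendible and $\Sigma$ is compact, so $t\to\infty$ uniformly on $H$ as $v\to\infty$. For large $t$, the set $H\cap M_t$ is thus a cut over $\Sigma$, and
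\begin{equation}\label{limit}
\lim_{t\to\infty}\Area(H\cap M_t)=|\Sigma| .
\end{equation}

\begin{defn}
The final area of the regular end, the total area of $\E$ and the black hole area are
\[
A_C=|\Sigma|,\qquad A_{tot}=\sup_M A(M),\qquad A_B=A_{tot}-A_C ,
\]
where the supremum is over all Cauchy surfaces.
\end{defn}

By (\ref{limit}), $A_B\in[0,\infty]$. If $\E$ is complete, the area theorem recalled in Section 6 shows that $A_B$ is the limit of the areas of $(\E\setminus H)\cap M_t$.

\section{Null expansions of cuts}

Let $H$ be a regular end. A cut $S_w$ has two future null normals: $L$, and a vector $\Lb_w$ normalized by $\langle L,\Lb_w\rangle=-1$. The expansion along $L$ is $\theta\geq0$. We denote the expansion along $\Lb_w$ by $\Theta[w]$. For the cuts $\{v=\text{const}\}$ we write $\Lb$ and $\tb$ instead, and we put $\zeta(X)=-\langle\tilde\nabla_XL,\Lb\rangle$.

\begin{prop}
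In local coordinates on $\Sigma$,
\begin{equation}\label{Theta}
\Theta[w]=\sigma^{AB}\big(w_{AB}-\Gamma^C_{AB}w_C\big)+\tb+2\zeta(\nabla w)-2\chi(\nabla w,\nabla w)+\tfrac12\theta|\nabla w|^2 ,
\end{equation}
where $\Gamma^C_{AB}$ are the Christoffel symbols of $\sigma_v$ and all coefficients are evaluated at $(x,w(x))$. The linearization at $w$ is
\begin{equation}\label{lin}
\Theta'[w]\psi=\Delta\psi+2\zeta_w(\nabla\psi)+\big(\dv\zeta_w+|\zeta_w|^2-K+G(L,\Lb_w)-\theta\,\Theta[w]\big)\psi .
\end{equation}
Here $\zeta_w=-\langle\tilde\nabla L,\Lb_w\rangle$ on $S_w$, and $\Delta$, $\dv$ and the Gauss curvature $K$ refer to $\sigma_w$.
\end{prop}

\pf The tangent vectors and the second null normal of $S_w$ are
\[
e_A=\partial_A+w_AL,\qquad \Lb_w=\Lb+\nabla w+\tfrac12|\nabla w|^2L ,
\]
where $\nabla w=\sigma^{AB}w_A\partial_B$. We have $\tilde\nabla_LL=0$ and $\tilde\nabla_L\partial_A=\tilde\nabla_AL=\chi_A^B\partial_B+\zeta_AL$. Thus
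\[
\tilde\nabla_{e_A}e_B=\tilde\nabla_A\partial_B+w_A\tilde\nabla_BL+w_B\tilde\nabla_AL+w_{AB}L .
\]
Substituting this in $\Theta[w]=-\sigma^{AB}\langle\tilde\nabla_{e_A}e_B,\Lb_w\rangle$ gives (\ref{Theta}).

The change of affine parameter $v\mapsto v-w(x)$ preserves $L$, so it suffices to check (\ref{lin}) for constant $w$. There (\ref{Theta}) gives $\Theta'\psi=\Delta\psi+2\zeta(\nabla\psi)+\psi\,\partial_v\tb$. The claim follows from the standard null structure equation (see, e.g., \cite{AMS})
\[
\partial_v\tb+\theta\tb=\dv\zeta+|\zeta|^2-K+G(L,\Lb).
\]
\epf

By a \emph{domain} we mean a connected open subset of $\Sigma$ with smooth, possibly empty, boundary. For a smooth metric $\sigma$ on $\Sigma$ and a constant $\Lambda'$, set
\[
I(f;\sigma,\Lambda')=\int_\Sigma\big(|\nabla f|^2+(K-\Lambda')f^2\big)\,dA_\sigma .
\]

\begin{defn}\label{def-unst}
A domain $\Omega$ is unstable if there are $v_*>0$ and $\Lambda'\in(0,\Lambda)$ with the following property. For every smooth $w:\Sigma\to(v_*,\infty)$ there is a Lipschitz function $f$, compactly supported in $\Omega$, such that $I(f;\sigma_w,\Lambda')<0$.
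\end{defn}

\begin{prop}\label{caps}
Let $\Omega$ be unstable. There are constants $0<v_0<v_1$ such that, for every $h>v_1$, there is $w\in C^\infty(\overline\Omega)$ with
\[
w\geq v_0,\qquad w|_{\partial\Omega}=v_0,\qquad \max w>h,\qquad \Theta[w]\geq0\ \text{ on }\{w>v_1\}.
\]
\end{prop}

\pf Take $v_*$ and $\Lambda'$ from Definition \ref{def-unst} and fix $v_0>v_*$. For $v_1$ large enough there is a smooth function $c\geq 0$ on $[v_0,\infty)$ with
\[
c(v_0)>-\min_\Sigma\Theta[v_0],\qquad \Lambda'-\Lambda\leq c'\leq0,\qquad c=0\ \text{ on }[v_1,\infty).
\]
Given $h>v_1$, modify $c$ smoothly on $(h,\infty)$ so that $c\leq0$ there and $c(h+1)<-\max_\Sigma\Theta[h+1]$. Put
\[
F[w]=\Theta[w]+c(w).
\]
Then $F[v_0]>0>F[h+1]$. Let $\mathcal S$ be the set of $w\in C^\infty(\overline\Omega)$ such that
\[
F[w]=0,\qquad v_0\leq w\leq h+1,\qquad w|_{\partial\Omega}=v_0 .
\]
Every $w\in\mathcal S$ has $\Theta[w]\geq0$ on $\{w>v_1\}$. So we need only find $w\in\mathcal S$ with $\max w>h$.

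\emph{Step 1. Compactness.} Fix a smooth background metric on $\Sigma$ with connection $D$. By (\ref{Theta}),
\[
F[w]=\sigma^{AB}(x,w)D_AD_Bw+\beta(x,w,Dw),
\]
where $\beta$ is smooth and $|\beta(x,z,p)|\leq C(1+|p|^2)$ for $v_0\leq z\leq h+1$.

We use the classical estimate for equations of natural growth \cite[Chapter 4]{LU}. Let $a^{AB}(x,z)$ be Lipschitz and uniformly positive definite. If $w\in C^2(\overline\Omega)$ is constant on $\partial\Omega$, then for $0<\alpha<1$,
\begin{equation}\label{apriori}
|w|\leq C_0,\quad |a^{AB}(x,w)D_AD_Bw|\leq C_0(1+|Dw|^2)\quad\Longrightarrow\quad\|w\|_{C^{1,\alpha}(\overline\Omega)}\leq C_1 ,
\end{equation}
with $C_1$ independent of $w$. Indeed, the equation can be put in divergence form with the same growth, and the H\"older estimate up to the boundary applies. This controls the modulus of continuity of the coefficients. By interpolation on small balls it also gives $\|Dw\|_{L^{2p}}^2\leq\epsilon\|w\|_{W^{2,p}}+C_\epsilon$. The $L^p$ estimate then bounds $w$ in $W^{2,p}$ for every $p<\infty$.

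By (\ref{apriori}) and Schauder theory, $\mathcal S$ is compact in $C^2(\overline\Omega)$.

\emph{Step 2. Solutions above subsolutions.} Suppose $u\in C^\infty(\overline\Omega)$ satisfies
\begin{equation}\label{sub}
F[u]>0,\qquad v_0\leq u\leq h+1,\qquad u|_{\partial\Omega}=v_0 .
\end{equation}
We claim that some $w\in\mathcal S$ satisfies $w\geq u$. Write $\hat w=\min\{\max\{w,u\},h+1\}$ and consider, for $0\leq s\leq1$,
\begin{equation}\label{trunc}
\sigma^{AB}(x,\hat w)D_AD_Bw-w+s\big(\beta(x,\hat w,Dw)+\hat w\big)=0,\qquad w|_{\partial\Omega}=sv_0 .
\end{equation}
Evaluating at an interior extremum bounds $|w|$ independently of $s$. Then (\ref{apriori}) bounds $w$ in $C^{1,\alpha}$. The Leray-Schauder theorem \cite[Theorem 11.3]{GT} gives a solution $w\in C^{2,\alpha}(\overline\Omega)$ for $s=1$.

At a negative minimum of $w-u$, equation (\ref{trunc}) would give $0\geq F[u]+u-w>0$. At a maximum of $w$ greater than $h+1$, it would give $0\leq F[h+1]+h+1-w<0$. Hence $u\leq w\leq h+1$, so that $\hat w=w$ and $F[w]=0$. By elliptic regularity $w\in\mathcal S$, and the claim is proved.

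Taking $u=v_0$ shows that $\mathcal S$ is not empty. From now on let $w\in\mathcal S$ maximize the integral of $w$ with respect to the background metric. We suppose that $\max w\leq h$ and derive a contradiction.

\emph{Step 3. The principal eigenvalue.} Let $\cL$ be the linearization of $F$ at $w$. By (\ref{lin}) and $\Theta[w]=-c(w)$,
\[
\cL\psi=\Delta\psi+2\zeta_w(\nabla\psi)+\big(\dv\zeta_w+|\zeta_w|^2-K+q\big)\psi,
\]
where $q=G(L,\Lb_w)+\theta c(w)+c'(w)$. Since $w\leq h$, we have $c(w)\geq0$ and $c'(w)\geq\Lambda'-\Lambda$. With $\theta\geq0$ and (\ref{dec}) this gives $q\geq\Lambda'$.

By the Krein-Rutman theorem there are $\mu\in\R$ and $\phi\in C^\infty(\overline\Omega)$ with
\[
\cL\phi=\mu\phi,\qquad\phi>0\ \text{ in }\Omega,\qquad\phi|_{\partial\Omega}=0 .
\]
For $Y=\nabla\log\phi+\zeta_w^\sharp$ the equation becomes
\[
\dv Y+|Y|^2-K+q=\mu .
\]
If $\mu\leq0$, then every Lipschitz $f$ with compact support in $\Omega$ satisfies
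\[
I(f;\sigma_w,\Lambda')\geq\int\big(|\nabla f|^2+f^2\dv Y+f^2|Y|^2\big)=\int|\nabla f-fY|^2\geq0 .
\]
Since $w\geq v_0>v_*$, we can extend $w$ to a smooth function $\Sigma\to(v_*,\infty)$, and the last inequality contradicts Definition \ref{def-unst}. Therefore $\mu>0$.

\emph{Step 4. A larger solution.} Let $V=\cL1$ and $\psi=\phi+\delta\phi^2$. Then
\[
\cL\psi=\big(\mu+\delta(2\mu-V)\phi\big)\phi+2\delta|\nabla\phi|^2 .
\]
By the Hopf lemma $\nabla\phi\neq0$ on $\partial\Omega$. Hence $\cL\psi>0$ on the compact set $\overline\Omega$ if $\delta>0$ is small. As $F[w+s\psi]=s\cL\psi+O(s^2)$ uniformly, $u=w+s\psi$ satisfies (\ref{sub}) for small $s>0$. Step 2 gives an element of $\mathcal S$ above $w+s\psi$. This contradicts the choice of $w$. \epf

\section{Unstable domains}

We need a criterion for instability which survives uniform perturbations of the metric. The following one involves only distances and areas. It is sharp for the hemisphere.

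\begin{prop}\label{ball}
Let $\sigma$ be a smooth metric on $\Sigma$, let $\rho$ be the distance from a point, and let $B_s=\{\rho<s\}$. Suppose $R>0$ and $B_R\neq\Sigma$. For $\Lambda'=3k^2$, $k>0$, put
\[
\xi(s)=\sin\big(\min\{k(R-s),\tfrac\pi2\}\big),\qquad 0\leq s\leq R,
\]
and let $f=\xi(\rho)$ on $B_R$ and $f=0$ elsewhere. Then
\begin{equation}\label{ballineq}
I(f;\sigma,\Lambda')\leq2\pi\xi(0)^2-k^2\Area(B_R)-2k^2\Area\big(B_{R-\frac{\pi}{2k}}\big).
\end{equation}
In particular $I(f;\sigma,\Lambda')<0$ if $\Area(B_R)>6\pi/\Lambda'$.
\end{prop}

\pf Let $\ell(s)$ be the length of $\partial B_s$ and $\omega(s)=\int_{B_s}K$. For $s<R$ the ball $B_s$ is a connected noncompact surface, so its Euler characteristic is at most one. The inequality of Fiala, Hartman and Shiohama-Tanaka (see \cite[Section 2.1]{BC}) then states that, after $\ell$ is modified on a null set,
\[
\ell(s_2)-\ell(s_1)\leq\int_{s_1}^{s_2}\big(2\pi-\omega(s)\big)ds,\qquad 0\leq s_1<s_2<R,
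\]
with $\ell(0)=0$. It is formulated there for complete open surfaces. It applies here because we may remove a point outside $\overline{B_{s_2}}$ and make the metric complete near that point.

Thus $\int_0^s(2\pi-\omega)-\ell(s)$ is nondecreasing and bounded on $[0,R)$. The function $\eta=-(\xi^2)'$ is Lipschitz and nonnegative, and $\eta(R)=0$. Integration by parts gives
\[
\int_\Sigma Kf^2=\int_0^R\eta\,\omega\,ds\leq2\pi\int_0^R\eta\,ds+\int_0^R\eta'\ell\,ds=2\pi\xi(0)^2-\int_0^R(\xi^2)''\ell\,ds .
\]
By the coarea formula,
\[
I(f;\sigma,\Lambda')\leq2\pi\xi(0)^2-\int_0^R\big(\xi'^2+2\xi\xi''+3k^2\xi^2\big)\ell\,ds .
\]
The expression in brackets equals $k^2$ for $s>R-\frac\pi{2k}$ and $3k^2$ for $s<R-\frac\pi{2k}$. This proves (\ref{ballineq}). \epf

\begin{prop}\label{unst}
Let $H$ be a regular end.
\begin{itemize}
\item[(a)] If $A_C>4\pi/\Lambda$, then $\Sigma$ is unstable.
\item[(b)] If $A_C>6\pi/\Lambda$, then for every $\epsilon>0$ there is an unstable domain with $|\Omega|<6\pi/\Lambda+\epsilon$.
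\end{itemize}
\end{prop}

\pf (a) Choose $\Lambda'<\Lambda$ with $\Lambda'A_C>4\pi$. By the Gauss-Bonnet theorem, $I(1;\sigma_w,\Lambda')\leq4\pi-\Lambda'\Area(S_w)$. This is negative if $\inf w$ is large.

(b) Fix $x_0\in\Sigma$, and let $B^\infty_R$ be the open ball about $x_0$ for the length metric of $\sigma_\infty$. Let $y$ have distance exactly $R>0$ from $x_0$. For small $s$, the set $B_R^\infty$ contains the ball of radius $s$ about the point at distance $s$ from $y$ on a minimizing curve to $x_0$. Hence $y$ is not a density point of the distance sphere. So the spheres have measure zero and $R\mapsto|B^\infty_R|$ is continuous. We can therefore choose $R_1<R_2<R_3<R_4$ and $\Lambda'\in(0,\Lambda)$ with
\[
\frac{6\pi}{\Lambda'}<|B^\infty_{R_1}|\leq|B^\infty_{R_4}|<\min\Big\{\frac{6\pi}\Lambda+\epsilon,\ A_C\Big\}.
\]
Let $\Omega$ be a domain with $B^\infty_{R_3}\subset\Omega\subset B^\infty_{R_4}$.

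If $\inf w$ is large, the distances and areas of $\sigma_w$ agree with those of $\sigma_\infty$ up to factors close to one. Then the $\sigma_w$-ball of radius $R_2$ about $x_0$ contains $B^\infty_{R_1}$, its $\sigma_w$-area exceeds $6\pi/\Lambda'$, and its closure lies in $B^\infty_{R_3}\neq\Sigma$. Proposition \ref{ball} provides the function $f$ required in Definition \ref{def-unst}. \epf

\section{Maximal area theorem}

We now prove the doubling inequality.

\begin{prop}\label{doubling}
Let $\Omega$ be an unstable domain of a regular end of $\E$. Then
\[
A(M_t)\leq2|\Omega|
\]
for almost every sufficiently large $t$.
\end{prop}

\pf Take $v_0$, $v_1$ from Proposition \ref{caps}, and let $t$ be so large that $\Sigma\times[0,v_1]\subset I^-(M_t)$. For $h>v_1$ let $w$ be the function given by that proposition, extended by $v_0$ outside $\Omega$. Its graph $Z\subset H$ is compact. The part $S=Z\cap\{v>v_1\}$ is a smooth cut over an open subset of $\Omega$, and $\Theta[w]\geq0$ on $S$. Put $Q_h=I^-(Z)$.

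\emph{Step 1. We have $\Area(\partial Q_h\cap M_t)\leq2|\Omega|$.}

By global hyperbolicity, $\partial Q_h=J^-(Z)\setminus I^-(Z)$. So a point $p\in\partial Q_h\cap M_t$ is joined to some $z\in Z$ by a future directed null geodesic, possibly of length zero. Since $z\in J^+(M_t)$, we have $z\in S$. Since $p\notin I^-(S)$, the geodesic is normal to $S$ at $z$ and has no focal point of $S$ strictly between $z$ and $p$ \cite[Chapter 10]{O}. There are two cases.

If $p=z$, or if the tangent at $z$ is parallel to $L$, then $p$ lies on a generator $\gamma_x$ with $x\in\Omega$. These points $p$ belong to a cut over $\Omega$, so by (\ref{cutarea}) their area is at most $|\Omega|$.

Otherwise the tangent at $z$ is parallel to $\Lb_w$. For each $z\in S$ there is a unique $s(z)\in\R$ such that
\[
\Psi(z)=\exp_z\big(-s(z)\Lb_w\big)\in M_t ,
\]
and $\Psi:S\to M_t$ is smooth by transversality. The points in question lie in $\Psi(S')$, where
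\[
S'=\{z\in S: s(z)>0,\ \Psi(z)\in\partial Q_h\}.
\]
Fix $z\in S'$. Let $j(s)$ be the area density of the congruence $\exp(-s\Lb_w)$ along the geodesic from $z$, with $j(0)=1$. It is positive for $0\leq s<s(z)$. There the Raychaudhuri equation and (\ref{dec}) give $(\log j)''\leq0$, while $(\log j)'(0)=-\Theta[w]\leq0$. Hence $j(s(z))\leq1$.

The vectors $d\Psi(e_A)$ differ from the Jacobi fields of the congruence by multiples of its null tangent, to which these fields are orthogonal. So the Jacobian of $\Psi$ at $z$ equals $j(s(z))$. The area formula and (\ref{cutarea}) give
\[
\Area(\Psi(S'))\leq\Area(S)\leq|\Omega| .
\]
Adding the two cases completes Step 1.

\emph{Step 2. The perimeter of $P\cap M_t$ in $M_t$ is at most $2|\Omega|$.}

Since $Z\subset\partial P$ and $P$ is a past set, $Q_h\subset P$. Conversely, let $p\in P$. The sets $\{x\in\Sigma:(x,v)\in I^+(p)\}$ are open and increase with $v$. By Definition \ref{def-end}(ii) they cover $\Sigma$. By compactness $\Sigma\times[v(p),\infty)\subset I^+(p)$ for some $v(p)$. As $\max w>h$, it follows that $p\in Q_h$ for all $h>v(p)$.

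Thus the characteristic functions of $Q_h\cap M_t$ converge to that of $P\cap M_t$ pointwise, and hence in $L^1_{loc}$, as $h\to\infty$. The perimeter of an open set is at most the area of its topological boundary, and perimeter is lower semicontinuous in $L^1_{loc}$ \cite[Chapter 3]{AFP}. So Step 2 follows from Step 1.

\emph{Step 3. For almost every such $t$, this perimeter equals $A(M_t)$.}

Identify $N$ with $\R\times M_0$ along the gradient lines of $t$. The achronal boundary $\E$ is the graph $\{t=u(y)\}$ of a locally Lipschitz function on an open subset of $M_0$, and $P$ lies below it. By the coarea formula, for almost every $t$ the function $u$ is differentiable with $du\neq0$ at $\Area$-almost every point of $\{u=t\}$. At such a point $P\cap M_t$ has density $\frac12$. For a set of finite perimeter, the perimeter is the area of the set of points of density $\frac12$ \cite[Theorem 3.61]{AFP}. This proves Step 3 and the proposition. \epf

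To pass to earlier times we recall the area theorem, in the form without differentiability assumptions proved in \cite{CDGH}.

\begin{thm}[Chru\'sciel-Delay-Galloway-Howard]\label{areathm}
Let $\E'$ be a closed achronal topological hypersurface in a spacetime with $\operatorname{Ric}(X,X)\geq0$ for null $X$. Suppose that $\E'$ is ruled by future inextendible null geodesics, all of them future complete. If $M'$, $M''$ are achronal spacelike hypersurfaces with $\E'\cap M'\subset J^-(\E'\cap M'')$, then $\Area(\E'\cap M')\leq\Area(\E'\cap M'')$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Let $(N,\tilde g)$ be a four-dimensional globally hyperbolic spacetime with cosmological constant $\Lambda>0$ which satisfies the dominant energy condition. Let $\E$ be the event horizon of an observer, and let $H$ be a regular end of $\E$. Then
\begin{equation}\label{AC}
A_C\leq\frac{12\pi}{\Lambda}.
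\end{equation}
Suppose moreover that $\E$ is complete and $A_C>4\pi/\Lambda$. Then, for every Cauchy surface $M$,
\begin{equation}\label{Atot}
A(M)\leq A_B+A_C\leq\frac{12\pi}{\Lambda},\qquad A_B\leq A_C .
\end{equation}
If in this case $A(M)=12\pi/\Lambda$ for some $M$ with $\Sigma\times\{0\}\subset I^-(M)$, then $\E\cap I^+(M)\subset H$. On this set $\chi=0$ and $T(L,L)=0$, and every cut over $\Sigma$ contained in it is a round sphere of radius $\sqrt{3/\Lambda}$.
\end{thm}

\pf To prove (\ref{AC}) we may assume $A_C>6\pi/\Lambda$. By Propositions \ref{unst}(b) and \ref{doubling},
\[
\Area(H\cap M_t)\leq A(M_t)\leq\frac{12\pi}\Lambda+2\epsilon
\]
for almost every large $t$. Now use (\ref{limit}) and let $\epsilon\to0$.

Suppose that $\E$ is complete. Let $M'$ be a relatively compact open subset of a Cauchy surface. For large $t$ every generator issuing from $\E\cap M'$ meets $M_t$ to the future. So $\Area(\E\cap M')\leq A(M_t)$ by Theorem \ref{areathm}. Exhausting the Cauchy surface and applying Proposition \ref{doubling}, we obtain
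\begin{equation}\label{key}
A_{tot}\leq2|\Omega|\qquad\text{for every unstable domain }\Omega .
\end{equation}
If $A_C>4\pi/\Lambda$, Proposition \ref{unst}(a) gives $A_{tot}\leq2A_C$, that is, $A_B\leq A_C$. This also proves $A_{tot}\leq12\pi/\Lambda$ when $A_C\leq6\pi/\Lambda$. When $A_C>6\pi/\Lambda$, the same bound follows from (\ref{key}) and Proposition \ref{unst}(b). Hence (\ref{Atot}) holds.

Finally suppose $A(M)=12\pi/\Lambda$, and choose $t$ with $M=M_0$. By Theorem \ref{areathm} and (\ref{Atot}), $A(M_t)=12\pi/\Lambda$ for all $t\geq0$. The set $H\cap\{t>0\}$ is closed in $\E\cap\{t>0\}$, and it is open there by invariance of domain. So Theorem \ref{areathm} applies, in the spacetime $\{t>0\}$, to $\E'=(\E\setminus H)\cap\{t>0\}$. The areas of $H\cap M_t$ and $\E'\cap M_t$ are nondecreasing and have constant sum, so both are constant. Thus $\theta=0$ on $H\cap\{t>0\}$. By (\ref{ray}), $\chi=0$ and $T(L,L)=0$ there. In particular $\sigma=\sigma_\infty$ is smooth, and it is the metric of every cut in $\{t>0\}$.

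Write $I(f)=I(f;\sigma,\Lambda)$. A domain is now unstable as soon as $I(f)<0$ for one Lipschitz $f$ compactly supported in it. By (\ref{key}),
\begin{equation}\label{stable}
I\geq0\ \text{ on }C_c^\infty(\Omega)\quad\text{for every domain with }|\Omega|<\frac{6\pi}\Lambda .
\end{equation}
We have $I(1)<0$, and the functions vanishing near a given point are dense in $W^{1,2}(\Sigma)$. So $I$ takes negative values on the complement of a small disc, and (\ref{stable}) forces $A_C>6\pi/\Lambda$.

Let $x_0\in\Sigma$ and let $B_R$ be the ball about $x_0$ of area $6\pi/\Lambda$. Every compact subset of $B_R$ lies in a domain of smaller area, so $I\geq0$ on $W^{1,2}_0(B_R)$. Take $f$ from Proposition \ref{ball} with $3k^2=\Lambda$. Since $k^2\Area(B_R)=2\pi$, inequality (\ref{ballineq}) forces $I(f)=0$ and $kR=\pi/2$. Therefore $f=\cos k\rho$ minimizes $I$ on $W^{1,2}_0(B_R)$ and solves $\Delta f=(K-\Lambda)f$. At $x_0$, where $f$ is smooth, this reads $-2k^2=K(x_0)-3k^2$. As $x_0$ is arbitrary, $K\equiv\Lambda/3$. So $(\Sigma,\sigma)$ is the round sphere of area $12\pi/\Lambda$.

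It follows that $\Area(\E'\cap M_t)=0$ for all $t>0$. By the coarea formula, the locally Lipschitz function with graph $\E'$ is then locally constant. Since every point of $\E'$ lies on a null geodesic in $\E'$, this is possible only if $\E'$ is empty. \epf

\begin{rmk}
The de Sitter spacetime attains equality in (\ref{AC}) and in the bound for $A_B+A_C$. In the Schwarzschild-de Sitter family $A_B/A_C\to1$ in the Nariai limit, so $A_B\leq A_C$ is sharp as well. The number $4\pi/\Lambda$ is the upper bound for the area of a stable black hole \cite{HSN}. The condition $A_C>4\pi/\Lambda$ serves to identify $H$ as a cosmological horizon, and it holds for every nondegenerate Schwarzschild-de Sitter cosmological horizon.
\end{rmk}

\begin{rmk}
The second inequality in (\ref{dec}) was used only along $H$. Away from $H$ the proof needs only the null energy condition.
\end{rmk}

\section{Kerr-de Sitter and the positive mass theorem}

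Let $m$ and $a$ be real numbers of any sign, and set
\[
\begin{aligned}
\Delta_r&=(r^2+a^2)\Big(1-\frac{r^2}{\lambda^2}\Big)-2mr, &\qquad \Delta_\vartheta&=1+\frac{a^2}{\lambda^2}\cos^2\vartheta,\\
U&=r^2+a^2\cos^2\vartheta, & \Xi&=1+\frac{a^2}{\lambda^2}.
\end{aligned}
\]
We assume that the largest root $r_c$ of $\Delta_r$ is positive and simple. This always holds if $m\leq0$. In outgoing coordinates the Kerr-de Sitter metric is
\[
\tilde g_{m,a}=-\frac{\Delta_r}{U}\,\nu^2-2\,\nu\,dr+\frac{U}{\Delta_\vartheta}d\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{U}\Big(a\,d\tau-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,
\]
where $\nu=d\tau-\frac a\Xi\sin^2\vartheta\,d\varphi$. It is smooth across the future cosmological horizon $\{r=r_c\}$.

Let $x\in S^2$ be the point with polar angles $\vartheta$ and $\varphi-\frac{a\Xi}{r_c^2+a^2}\tau$. From now on we use the corotating coordinates $(\tau,r,x)$. The Killing field $\partial_\tau$ is then null on the horizon, and we take it to be future directed. On the horizon,
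\[
\tilde\nabla_{\partial_\tau}\partial_\tau=\kappa\,\partial_\tau,\qquad\kappa=-\frac{\Delta_r'(r_c)}{2(r_c^2+a^2)}>0,\qquad\partial_r\big(\tilde g_{m,a}(\partial_\tau,\partial_\tau)\big)>0 ,
\]
and future timelike curves cross towards increasing $r$. Let $r_1<r_c$ be any number so close to $r_c$ that the last inequality holds for $r_1\leq r\leq r_c$.

\begin{defn}\label{def-kds}
A spacetime $(N,\tilde g)$ is asymptotically Kerr-de Sitter along a horizon, with parameters $(m,a)$, if it contains a smoothly embedded copy of the collar $\{\tau\geq0,\ r_1\leq r\leq r_c\}$ such that
\begin{itemize}
\item[(i)] $H=\{r=r_c\}$ is achronal in $N$, and its $\tau$-lines are future directed and null;
\item[(ii)] the components of $\tilde g-\tilde g_{m,a}$ and their first derivatives tend to zero uniformly as $\tau\to\infty$.
\end{itemize}
\end{defn}

\begin{prop}\label{kds}
In this situation all $\tau$-lines of $H$ have the same past $P$, and $H$ is a regular end of $\E=\partial P$ with
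\[
A_C=\frac{4\pi(r_c^2+a^2)}{\Xi}.
\]
\end{prop}

\pf A null curve in an achronal set is a pregeodesic. So $\tilde\nabla_{\partial_\tau}\partial_\tau=\tilde\kappa\,\partial_\tau$ on $H$, and $\tilde\kappa\to\kappa>0$ uniformly. The affine parameter
\[
v=\int_0^\tau\exp\Big(\int_0^{s}\tilde\kappa\Big)ds
\]
therefore ranges over $[0,\infty)$ on each $\tau$-line $\gamma_x$ of $H$. The metrics $\sigma_v$ converge uniformly to the metric of a cross-section of the Kerr-de Sitter horizon, whose area is $4\pi(r_c^2+a^2)/\Xi$.

It remains to compare the pasts. For $\tau\geq\tau_1$, with $\tau_1$ large, we have $\partial_r\langle\partial_\tau,\partial_\tau\rangle>0$ on the collar. As $\partial_\tau$ is null on $H$, it is future timelike for $\tilde g$ on $C=\{\tau\geq\tau_1,\ r_1<r<r_c\}$.

Fix $p\in C$ and $x\in S^2$. For the metric $\tilde g_{m,a}$ there is a compact future timelike curve in $\{r_1<r\leq r_c\}$ from the $\tau$-line through $p$ to $\gamma_x$. Indeed, a short past timelike segment from $\gamma_x$ enters $\{r<r_c\}$. In that region $\partial_\tau$ is timelike, so any two $\tau$-lines are joined by a timelike curve on which $r$ and $x$ vary slowly. Translate this curve far to the future in $\tau$. It becomes timelike for $\tilde g$, and its initial point is reached from $p$ along $\partial_\tau$. Hence $C\subset I^-(\gamma_x)$.

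Conversely, the late points of $\gamma_x$ lie in $\overline C$, so $I^-(\gamma_x)\subset I^-(C)$. Thus $P=I^-(\gamma_x)=I^-(C)$ does not depend on $x$. Since $P=I^-(H)$ and $H$ is achronal, $H\subset\partial P$. \epf

\begin{thm}\label{pmt}
Let $(N,\tilde g)$ be a four-dimensional globally hyperbolic spacetime with cosmological constant $\Lambda>0$ which satisfies the dominant energy condition. If it is asymptotically Kerr-de Sitter along a horizon, with parameters $(m,a)$, then
\[
m\geq0 .
\]
If moreover the event horizon is complete and $A_C>4\pi/\Lambda$, then
\[
m\geq\frac{\Xi\,(r_c^2+a^2)}{8\pi\lambda^2r_c}\,A_B .
\]
\end{thm}

\pf By Proposition \ref{kds} and $\Delta_r(r_c)=0$,
\[
\frac{12\pi}{\Lambda}-A_C=\frac{4\pi(\lambda^2-r_c^2)}{\Xi}=\frac{8\pi\lambda^2r_c}{\Xi\,(r_c^2+a^2)}\,m .
\]
The two inequalities now follow from (\ref{AC}) and (\ref{Atot}). \epf

\begin{rmk}
Global hyperbolicity cannot be dropped. The Schwarzschild-de Sitter spacetime with $m<0$, which has a naked singularity, satisfies all the other hypotheses. Also, $m=0$ does not force $N$ to be de Sitter, because matter and radiation may all leave through the horizon.
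\end{rmk}

\begin{rmk}
Apart from achronality, Definition \ref{def-kds}(i) only adapts the coordinates to a null hypersurface. For metrics converging exponentially with all derivatives to subextremal Kerr-de Sitter, such as those of \cite{HV}, a smooth null hypersurface asymptotic to $\{r=r_c\}$ is constructed in \cite{Hi}. Adapted coordinates are obtained by transport along its generators.
\end{rmk}

\end{document}
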